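# A short variational proof of the Eyring–Kramers law for degenerate Witten Laplacians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delande determined the exponentially small eigenvalues of the Witten Laplacian, and bounded the gap above them, for potentials that are locally sums of pure powers near their critical points. We give a short, self-contained proof that uses only the quadratic form. The sharp lower bound for every small eigenvalue comes from one Cauchy–Schwarz inequality at each saddle, and the upper bound from explicit test functions. The argument also removes Delande's restriction on the degeneracy orders.

## 1. Results

### 1.1 Setting

Let $V\in C^\infty(\mathbb R^d;\mathbb R)$ and $h>0$. The Witten Laplacian
$$\Delta_V=-h^2\Delta+|\nabla V|^2-h\Delta V$$
is nonnegative and essentially self-adjoint on $C_c^\infty(\mathbb R^d)$. The following hypotheses are Assumptions 1–3 of [D].

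**(H1)** $V$ is bounded below. Outside a compact set, $|\nabla V|\ge 1/C$ and $|\Delta V|\le C|\nabla V|^2$.

**(H2)** At each critical point $a$ there is a smooth local diffeomorphism $U_a$ with $U_a(0)=a$ and
$$V(U_a(y))=V(a)+P_a(y),\qquad P_a(y)=\sum_{i=1}^d t_i^a\,y_i^{\nu_i^a},$$
where $t_i^a\ne0$ and the $\nu_i^a\ge2$ are integers.

**(H3)** Each matrix $dU_a(0)$ is orthogonal.

Under (H1) and (H2) there are finitely many critical points. Put $\bar\nu=\max_{a,i}\nu_i^a$. A critical point is a local minimum, or simply a *minimum*, exactly when all $\nu_i$ are even and all $t_i>0$. Let $n$ be the number of minima.

A critical point $s$ is a *saddle* if all $\nu_i$ are even and exactly one coefficient, which we number $t_1$, is negative. It is *separating* if the two halves of its $y_1$-axis lie in different components of $\{V<V(s)\}$.

We use the standard labelling of the minima [HKN, HHS, D]. Let $\sigma_1=+\infty$, and let $\sigma_2>\sigma_3>\cdots$ be the values of $V$ at separating saddles. At step $i$, consider each component $E$ of $\{V<\sigma_i\}$ that contains no previously labelled minimum. Label one minimizer $m$ of $V|_E$, and put
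$$E(m)=E,\qquad \sigma(m)=\sigma_i,\qquad S(m)=\sigma_i-V(m),$$
$$j(m)=\{\text{separating saddles on }\partial E\}.$$
Step 1 labels a global minimum $\underline m$. Every minimum is eventually labelled, and $j(m)\neq\emptyset$ for $m\ne\underline m$. The appendix verifies these two facts and checks that our definitions agree with those of [D].

The last hypothesis is condition (Gener) of [D].

**(Gen)** Each $m$ is the only minimizer of $V|_{E(m)}$, and the sets $j(m)$ are pairwise disjoint.

For a minimum or saddle $a$, put
$$I_i^a=\int_{\mathbb R}e^{-2|t_i^a|\xi^{\nu_i^a}/h}\,d\xi=A_i^a\,h^{1/\nu_i^a},\qquad A_i^a=\frac{2\,\Gamma(1/\nu_i^a)}{\nu_i^a\,(2|t_i^a|)^{1/\nu_i^a}}.$$
For $s\in j(m)$, put
$$z(m,s)=\frac1{(A_1^s)^2}\prod_{i=1}^d\frac{A_i^s}{A_i^m},\qquad p(m,s)=2-\frac2{\nu_1^s}+\sum_{i=1}^d\Big(\frac1{\nu_i^s}-\frac1{\nu_i^m}\Big).$$
Let $\nu_*$ be the largest exponent that occurs at a minimum $m\ne\underline m$ or at a saddle in one of the sets $j(m)$.

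**Theorem 1.** *Assume (H1) and (H2). There is $c>0$ such that, for small $h$, the spectrum of $\Delta_V$ below $c\,h^{2-2/\bar\nu}$ consists of exactly $n$ eigenvalues, counted with multiplicity. All of them are at most $e^{-c/h}$.*

**Theorem 2.** *Assume also (H3) and (Gen). These eigenvalues can be indexed by the minima so that $\lambda(\underline m,h)=0$ and, for $m\ne\underline m$,*
$$\lambda(m,h)=\big(1+O(h^{2/\nu_*})\big)\,e^{-2S(m)/h}\sum_{s\in j(m)}z(m,s)\,h^{p(m,s)}.\tag{1}$$

Let $\mu(m)=\min_{s\in j(m)}p(m,s)$, and let $v(m)$ be the sum of $z(m,s)$ over the saddles that attain this minimum. Keeping only those terms in (1) gives, for some $\beta>0$,
$$\lambda(m,h)=v(m)\,h^{\mu(m)}e^{-2S(m)/h}\big(1+O(h^\beta)\big).\tag{2}$$
This is the formula of [D, Theorem 2], with the same $v$ and $\mu$.

### 1.2 Previous results

For Morse potentials, the eigenvalue formula is due to Bovier, Gayrard and Klein [BGK], using potential theory, and to Helffer, Klein and Nier [HKN], using the Witten complex. Le Peutrec and Michel [LM] and Bony, Le Peutrec and Michel [BLM] developed a method based on accurate quasimodes and graded matrices. It was extended to Morse–Bott potentials in [ABM]. Menz and Schlichting [MS] obtained the first nonzero eigenvalue in the Morse case from local Poincaré inequalities and a transport argument. Brooks and Di Gesù [BD] treat nondegenerate double wells in infinite dimensions with a Kato–Temple type inequality.

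For degenerate critical points, capacities and transition times were studied by Berglund and Gentz [BG], by Avelin, Julin and Viitasaari [AJV], and by Wang and Zhu [WZ].

For the eigenvalues under (H2), the only proof I know is Delande's [D]. He proves Theorem 1, and he proves (2) under an additional hypothesis, his Assumption 4 ("$\alpha_0>0$"). His proof solves eikonal and transport equations approximately, with separate arguments for several patterns of exponents. It then estimates $\|\Delta_V\varphi\|$ for the resulting quasimodes $\varphi$, projects and orthonormalizes them, and applies the graded-matrix theorem of [LM]. Assumption 4 makes $\|\Delta_V\varphi\|$ small enough for this scheme. It can fail for a saddle with normal form $-y_1^4+y_2^4+y_3^8$; see [D, Section 5].

### 1.3 What is new

**A simpler proof.** We prove the sharp lower bound as an inequality for arbitrary functions, so we never need to estimate $\|\Delta_V\varphi\|$. This eliminates the WKB construction, its case analysis, the spectral projection and the graded matrices. We also use no potential theory, elliptic estimates, differential forms or transport. Beyond calculus, the proof needs three textbook facts:

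- the min–max principle [RS, Chapter XIII];
- a Schrödinger operator whose continuous potential tends to $+\infty$ has discrete spectrum [RS, Chapter XIII];
- the unweighted Poincaré inequality on a ball, and hence, by chaining through overlaps, on a connected finite union of open balls.

**A stronger statement.** Assumption 4 of [D] is unnecessary. The relative error in (1) is explicit, and it is $O(h)$ in the Morse case.

Several ingredients have earlier sources. Section 3 shortens the localization and scaling argument of [CFKS, D]. The one-dimensional saddle profile and the estimate along lines through a saddle come from capacity computations [BEGK, BG, AJV]. The splitting into local variances and differences of means is from [CM, MS]. The fact that small energy forces near constancy below the barrier is also used in [WZ]. Here these ideas are combined so that min–max gives all the small eigenvalues directly.

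## 2. Preliminaries

Throughout, $h$ is small and functions are real. Positive constants $c,C,\delta$ do not depend on $h$ or on the function being estimated. *Fixed* means independent of $h$. Put
$$w=e^{-2V/h},\qquad \|f\|^2=\int |f|^2w,\qquad Q_K(f)=h^2\int_K|\nabla f|^2w,\qquad Q=Q_{\mathbb R^d}.$$

**Growth and tails.** Choose $c,R$ so that $|\nabla V(\xi)|>c$ for $|\xi|>R$. Given $x$, the function $\xi\mapsto V(\xi)+c|\xi-x|$ has a minimizer $\xi_0$ (this is Ekeland's penalization). There $|\nabla V(\xi_0)|\le c$, so $|\xi_0|\le R$ and
$$V(x)\ge V(\xi_0)+c|\xi_0-x|\ge\inf V+c(|x|-R).$$
Thus the sets $\{V\le\tau\}$ are compact and $e^{-2V}$ is integrable.

Outside a fixed neighbourhood of $\{V\le\tau\}$ we have $V\ge\tau+\delta$, and so $w\le e^{-2(\tau+\delta)(1/h-1)}e^{-2V}$. Therefore, if $\phi$ is bounded uniformly in $h$ and vanishes on a fixed neighbourhood of $\{V\le\tau\}$, then
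$$\int|\phi|\,w\le Ce^{-(2\tau+c)/h}.\tag{3}$$

**The quadratic form.** For $f\in C_c^\infty$ and $u=fe^{-V/h}$, integration by parts gives
$$Q(f)=\langle\Delta_Vu,u\rangle_{L^2(dx)}\ge\int\big(|\nabla V|^2-h\Delta V\big)f^2w.\tag{4}$$
The min–max values of $\Delta_V$ are therefore
$$\lambda_k=\inf_{\dim L=k}\ \sup_{f\in L\setminus\{0\}}\frac{Q(f)}{\|f\|^2}.$$
Here $L$ may range over subspaces of $C_c^\infty$ or of the whole form domain. Since $\int w<\infty$, cutting off at infinity shows that constants belong to the form domain. In particular $\lambda_1=0$. If $\lambda_n<\lambda_{n+1}$, the min–max principle says that the spectrum below $\lambda_{n+1}$ consists exactly of the eigenvalues $\lambda_1,\dots,\lambda_n$.

**Boxes.** For each critical point $a$, fix a closed coordinate box $B_a$ centred at $0$, and put $K_a=U_a(B_a)$. Take the boxes so small that the $K_a$ are disjoint and
$$\max_{K_a}V<\min_{K_b}V\quad\text{whenever }V(a)<V(b).\tag{5}$$
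At a saddle $s$, write $y=(y_1,y')$ and
$$P_s(y)=W(y')-T(y_1),\qquad T(y_1)=|t_1|y_1^{\nu_1}.$$
Take $B_s=[-2r,2r]\times B'$, with $B'$ so small that $P_s<0$ on the two end blocks
$$B^\pm=\{y\in B_s:\ \pm y_1\ge r\}.$$
If $d=1$, the variable $y'$ is absent, $W=0$, and empty products equal $1$.

**Local means.** Fix $\chi_a\in C_c^\infty(\operatorname{int}K_a;[0,1])$ equal to $1$ near $a$. For a minimum $m$, define
$$M_m=\int\chi_mw,\qquad f_m=\frac1{M_m}\int f\chi_mw.$$
We have $V>V(m)$ on $K_m\setminus\{m\}$, and $V\le V(m)+Ch$ within distance $\sqrt h$ of $m$. Hence
$$ch^{d/2}e^{-2V(m)/h}\le\|\chi_m\|^2\le M_m\le Ce^{-2V(m)/h}.\tag{6}$$

## 3. The wells: proof of Theorem 1

**Proposition 3.** *Under (H1) and (H2), every $f\in C_c^\infty$ satisfies*
$$(1-Ch)\|f\|^2\le\sum_mM_mf_m^2+Ch^{-2+2/\bar\nu}Q(f).$$

*Proof.* Since $|\Delta V|\le C(1+|\nabla V|^2)$, inequality (4) gives
$$\int|\nabla V|^2f^2w\le2Q(f)+Ch\|f\|^2.$$
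The functions $1-\sum_a\chi_a^2$ and $|\nabla\chi_a|^2$ are bounded and vanish near all critical points, so they are at most $C|\nabla V|^2$. Consequently
$$\|f\|^2\le\sum_a\|\chi_af\|^2+CQ(f)+Ch\|f\|^2,\qquad Q(\chi_af)\le CQ(f)+Ch^3\|f\|^2.\tag{7}$$

Fix $a$ and write $P=P_a$. The potential of $-\Delta+|\nabla P|^2-\Delta P$ tends to $+\infty$, so this operator has discrete spectrum. Its quadratic form is $\int|\nabla u+u\nabla P|^2$. Thus every element of its kernel is a multiple of $e^{-P}$, and $e^{-P}$ is square integrable only if $a$ is a minimum.

It follows that for each $g\in C_c^\infty$ there is a number $\ell$, equal to $0$ unless $a$ is a minimum, such that
$$\int|g-\ell|^2e^{-2P/h}\,dy\le Ch^{2/\bar\nu}\int|\nabla g|^2e^{-2P/h}\,dy.$$
For $h=1$ this is the spectral gap above the kernel, applied to $u=ge^{-P}$. The substitution $y_i=h^{1/\nu_i}\xi_i$ then gives it for $h\le1$.

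Take $g=(\chi_af)\circ U_a$, extended by zero. Since $dU_a$ and its inverse are bounded on $B_a$, we obtain
$$\int_{K_a}|\chi_af-\ell|^2w\le Ch^{-2+2/\bar\nu}Q(\chi_af).$$
If $a$ is not a minimum, the left side is $\|\chi_af\|^2$. If $a=m$ is a minimum, minimizing over $\ell$ shows that the left side is at least
$$\|\chi_mf\|^2-\frac{(M_mf_m)^2}{\int_{K_m}w}\ge\|\chi_mf\|^2-M_mf_m^2.$$
Sum over $a$ and use (7). ∎

*Proof of Theorem 1.* Under the $n$ linear conditions $f_m=0$, Proposition 3 gives $Q(f)\ge ch^{2-2/\bar\nu}\|f\|^2$. Hence $\lambda_{n+1}\ge ch^{2-2/\bar\nu}$. The $n$ functions $\chi_m$ have disjoint supports, and $Q(\chi_m)\le e^{-c/h}\|\chi_m\|^2$ by (3) and (6). Hence $\lambda_n\le e^{-c/h}$. ∎

## 4. Sublevel sets

**Lemma 4.** *Assume (H1) and (H2).*

*(i) In a box centred at $0$, the set $\{P_a<0\}$ is connected or empty unless $a$ is a saddle. For a saddle it has two components, on which $y_1>0$ and $y_1<0$ respectively.*

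*(ii) Let $\sigma\in\mathbb R$, let $E$ be a component of $\{V<\sigma\}$, and let $\Sigma$ be the set of separating saddles on $\partial E$. Then the indicator of $\overline E$ is locally constant on $\{V\le\sigma\}\setminus\Sigma$.*

*Proof.* (i) Call an open coordinate half-axis *descending* if $P_a<0$ on it. Suppose $P_a(y)<0$, and choose $i$ with $t_iy_i^{\nu_i}<0$. Shrink to zero first the coordinates that contribute positive terms, and then all remaining coordinates except $y_i$. This joins $y$ to a descending half-axis within $\{P_a<0\}$.

Two descending half-axes on different axes are joined through the quarter-plane they span. So the set can be disconnected only if the descending half-axes are exactly the two halves of one axis. This means that $a$ is a saddle. In that case the hyperplane $y_1=0$, on which $P_a\ge0$, separates the two halves.

(ii) It suffices to consider $x\in\partial E\setminus\Sigma$. Then $V(x)=\sigma$, and $x$ is not a minimum. There is an open neighbourhood $N$ of $x$, containing no minimum, such that $N\cap\{V<\sigma\}$ lies in a single component of $\{V<\sigma\}$. For critical $x$ this follows from (i), and for regular $x$ we use $V$ as a coordinate. That component must be $E$. Every point of $N\cap\{V\le\sigma\}$ is a limit of points where $V<\sigma$, and therefore lies in $\overline E$. ∎

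From now on assume also (H3) and (Gen). For $s\in j(m)$, orient $y_1$ so that the side $y_1>0$ belongs to $E(m)$. The side $y_1<0$ then belongs to another component $E'$ of $\{V<\sigma(m)\}$. By the normal form, every $x\in\operatorname{int}K_s\setminus\{s\}$ with $V(x)\le\sigma(m)$ satisfies
$$y_1(x)\ne0,\qquad\text{and}\qquad x\in\overline{E(m)}\iff y_1(x)>0.\tag{8}$$

**Lemma 5.** *The component $E'$ contains a minimum $m'$ with $V(m')<V(m)$.*

*Proof.* After the labelling step at level $\sigma(m)$, the component $E'$ contains a labelled minimum $m'$. It was not labelled at that step, since otherwise $s\in j(m)\cap j(m')$. Thus $\sigma(m')>\sigma(m)$, and $E(m')$ contains the connected set $E'\cup\{s\}\cup E(m)$. Now (Gen) gives $V(m')<V(m)$. ∎

## 5. Proof of Theorem 2

We may assume $n\ge2$. Put $\varepsilon=h^{2/\nu_*}$, so that $h\le\varepsilon$.

We need one Laplace estimate. Consider a minimum other than $\underline m$, or a saddle in some $j(m)$. If $b$ is a fixed smooth function on a closed box $B$ centred at $0$, with $b(0)=1$, then
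$$\int_Bb(y)\,e^{-2\sum_i|t_i|y_i^{\nu_i}/h}\,dy=(1+O(\varepsilon))\prod_iI_i.\tag{9}$$
To see this, write $b(y)=1+\nabla b(0)\cdot y+O(|y|^2)$. The constant term gives $\prod_iI_i$ up to an exponentially small error. The linear term integrates to zero by symmetry. By scaling, $y_i^2$ contributes a relative error $O(h^{2/\nu_i})$. The same estimate holds in any subset of the variables.

Define
$$\gamma_s=h^2e^{-2V(s)/h}\,\frac{I_2^s\cdots I_d^s}{I_1^s},\qquad \kappa_m=\frac1{M_m}\sum_{s\in j(m)}\gamma_s,\qquad\kappa_{\underline m}=0.$$
For $m\ne\underline m$, (9) and (H3) give $M_m=(1+O(\varepsilon))e^{-2V(m)/h}\prod_iI_i^m$. So $\kappa_m$ has the asymptotics on the right side of (1). In particular, it is positive and exponentially small.

For each $h$, number the minima $m_1=\underline m,m_2,\dots,m_n$ so that $\kappa_k:=\kappa_{m_k}$ is nondecreasing. It remains to prove that
$$(1-C\varepsilon)\kappa_k\le\lambda_k\le(1+C\varepsilon)\kappa_k\qquad(2\le k\le n).\tag{10}$$

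### 5.1 The lower bound

**Proposition 6.** *Let $s\in j(m)$, and let $m'$ be as in Lemma 5. For every $f\in C_c^\infty$,*
$$\gamma_s(f_m-f_{m'})^2\le Q_{K_s}(f)+C\varepsilon\,Q(f).$$

*Proof.* Write $\sigma=V(s)$, $U=U_s$, $J=|\det dU|$ and $g=f\circ U$. Define averages over the two end blocks by
$$f^\pm=\frac1{rZ}\int_{B^\pm}g\,e^{-2W/h}\,dy,\qquad Z=\int_{B'}e^{-2W/h}\,dy'.$$

*Across the saddle.* For $r\le\xi\le2r$ we have
$$|g(\xi,y')-g(-\xi,y')|\le\int_{-2r}^{2r}|\partial_1g|\,dy_1.$$
Averaging over $\xi$ and $y'$ gives
$$|f^+-f^-|\le\frac1Z\int_{B_s}|(\nabla f)\circ U|\,|\partial_1U|\,e^{-2W/h}\,dy.$$
By Cauchy–Schwarz,
$$(f^+-f^-)^2\le\frac1{Z^2}\int_{B_s}|(\nabla f)\circ U|^2e^{2(T-W)/h}J\,dy\ \int_{B_s}\frac{|\partial_1U|^2}{J}\,e^{-2(T+W)/h}\,dy.$$
The first integral equals $h^{-2}e^{2\sigma/h}Q_{K_s}(f)$. By (H3) and (9), the second is $(1+O(\varepsilon))I_1^s\cdots I_d^s$, and $Z=(1+O(\varepsilon))I_2^s\cdots I_d^s$. Thus
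$$\gamma_s(f^+-f^-)^2\le(1+C\varepsilon)\,Q_{K_s}(f).\tag{11}$$

*Below the saddle.* Both $f_m$ and $f^+$ are averages of $f$ against probability densities bounded by $Ch^{-d/2}$. This follows from (6) and from $Z\ge ch^{(d-1)/2}$. The densities are supported in the fixed compact set $K_m\cup U(B^+)$, which lies in $E(m)$ by (5) and Lemma 4(i).

Since $E(m)$ is open and connected, we can cover this compact set by a fixed connected finite union $D$ of open balls with $\overline D\subset E(m)$. Then $V\le\sigma-\delta$ on $D$. Let $\bar f$ be the unweighted mean of $f$ on $D$. The Poincaré inequality gives
$$(f_m-f^+)^2\le Ch^{-d}\int_D|f-\bar f|^2\,dx\le Ch^{-d}\int_D|\nabla f|^2\,dx\le Ch^{-d-2}e^{2(\sigma-\delta)/h}Q(f).$$
The same argument in $E'$ applies to $f_{m'}-f^-$. Hence
$$\gamma_s(f_m-f^+)^2+\gamma_s(f_{m'}-f^-)^2\le e^{-c/h}Q(f).$$
Together with (11), this yields
$$\sqrt{\gamma_s}\,|f_m-f_{m'}|\le\sqrt{Q_{K_s}(f)}+C\varepsilon\sqrt{Q(f)}.$$
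Square this inequality and use $Q_{K_s}\le Q$. ∎

We next remove $f_{m'}$. By Jensen's inequality, $M_mf_m^2\le\|f\|^2$, and likewise for $m'$. Since $V(m')<V(m)$, the ratio $M_m/M_{m'}$ is exponentially small by (6). Therefore
$$f_m^2-(f_m-f_{m'})^2\le2|f_mf_{m'}|\le\frac{2\|f\|^2}{\sqrt{M_mM_{m'}}}\le\frac{\varepsilon\|f\|^2}{M_m}.$$
Multiply by $\gamma_s$, apply Proposition 6, sum over $s\in j(m)$, and divide by $\kappa_m$. For every $m\ne\underline m$, we obtain
$$M_mf_m^2\le\frac1{\kappa_m}\Big(\sum_{s\in j(m)}Q_{K_s}(f)+C\varepsilon Q(f)\Big)+\varepsilon\|f\|^2.\tag{12}$$

Now impose the $k-1$ linear conditions $f_{m_1}=\dots=f_{m_{k-1}}=0$, and sum (12) over $m_k,\dots,m_n$. For these minima, $\kappa_m\ge\kappa_k$. The sets $K_s$ are disjoint, and by (Gen) each occurs at most once. Hence
$$\sum_mM_mf_m^2\le\frac{1+C\varepsilon}{\kappa_k}\,Q(f)+n\varepsilon\|f\|^2.$$
Insert this into Proposition 3. Since $\kappa_k$ is exponentially small, $h^{-2}\le\varepsilon/\kappa_k$, and so
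$$(1-C\varepsilon)\|f\|^2\le\frac{1+C\varepsilon}{\kappa_k}\,Q(f).$$
Every $k$-dimensional subspace of $C_c^\infty$ contains a nonzero function satisfying the $k-1$ conditions. This proves the lower bound in (10).

### 5.2 The upper bound

**Test functions.** Put $\theta_{\underline m}=1$. For $m\ne\underline m$, write $E=E(m)$ and $\sigma=\sigma(m)$, and set
$$\chi=\sum_{s\in j(m)}\chi_s,\qquad F=\{V\le\sigma\}\cap\operatorname{supp}(1-\chi).$$
The set $F$ is compact and does not meet $j(m)$. By Lemma 4(ii), the disjoint sets $F\cap\overline E$ and $F\setminus\overline E$ are both compact. Fix $\psi\in C_c^\infty(\mathbb R^d;[0,1])$ equal to $1$ near the first and to $0$ near the second.

Let $s\in j(m)$. By (8) and compactness, there is $\eta>0$ such that $|y_1|>\eta$ on $F\cap\operatorname{supp}\chi_s$. Fix $\zeta\in C_c^\infty((-\eta,\eta);[0,1])$ equal to $1$ near $0$, and define on $K_s$
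$$G_s(x)=\frac{\int_{-\infty}^{y_1(x)}\zeta(\xi)\,e^{-2T(\xi)/h}\,d\xi}{\int_{\mathbb R}\zeta(\xi)\,e^{-2T(\xi)/h}\,d\xi}.$$
This function equals $1$ for $y_1>\eta$ and $0$ for $y_1<-\eta$. By (8), it coincides with $\psi$ on a fixed neighbourhood of $F\cap\operatorname{supp}\chi_s$. Set
$$\theta_m=(1-\chi)\psi+\sum_{s\in j(m)}\chi_sG_s\ \in\ C_c^\infty(\mathbb R^d;[0,1]).$$

**Energy.** We have $\nabla\theta_m=X_m+R_m$, where
$$X_m=\sum_{s\in j(m)}\chi_s\nabla G_s,\qquad R_m=(1-\chi)\nabla\psi+\sum_{s\in j(m)}(G_s-\psi)\nabla\chi_s.$$
The field $R_m$ is bounded uniformly in $h$. It vanishes outside $\operatorname{supp}(1-\chi)$ and on a fixed neighbourhood of $F$. Hence it vanishes on a fixed neighbourhood of $\{V\le\sigma\}$, and (3) gives $\|R_m\|^2\le Ce^{-(2\sigma+c)/h}$.

For the main term, put $b=|\det dU_s|\,|(\nabla y_1)\circ U_s|^2$. Then $b(0)=1$ by (H3), and (9) gives
$$h^2\|\chi_s\nabla G_s\|^2\le(1+C\varepsilon)\frac{h^2e^{-2\sigma/h}}{(I_1^s)^2}\int_{B_s}b\,e^{-2(T+W)/h}\,dy\le(1+C\varepsilon)\gamma_s.$$
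Since $\sum_{s\in j(m)}\gamma_s=\kappa_mM_m$, we have shown that
$$h\|X_m\|\le(1+C\varepsilon)\sqrt{\kappa_mM_m},\qquad h\|R_m\|\le\varepsilon\sqrt{\kappa_mM_m}.\tag{13}$$
These bounds also hold for $\underline m$, with $X_{\underline m}=R_{\underline m}=0$.

**Mass.** For $m\neq\underline m$, the set $\{V\le V(m)\}$ avoids every $K_s$ with $s\in j(m)$, by (5). It therefore lies in $F$. By (Gen), it meets $\overline E$ only at $m$. Thus $\theta_m$ equals $1$ near $m$ and $0$ near the rest of this set, on fixed neighbourhoods, and so does $\chi_m$.

Consequently $\theta_m-\chi_m$ and $\chi_m-\chi_m^2$ vanish on a fixed neighbourhood of $\{V\le V(m)\}$. This is also true for $\underline m$, because that set is then $\{\underline m\}$. By (3) and (6),
$$\|\theta_m-\chi_m\|\le\varepsilon\sqrt{M_m},\qquad\|\chi_m\|^2\ge(1-\varepsilon)M_m.\tag{14}$$

**Conclusion.** Let
$$f=\sum_{i=1}^k\alpha_i\,\frac{\theta_{m_i}}{\sqrt{M_{m_i}}},\qquad\sum_{i=1}^k\alpha_i^2=1.$$
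The $\chi_m$ have disjoint supports, so (14) gives $\|f\|\ge1-C\varepsilon$. In particular, $\theta_{m_1},\dots,\theta_{m_k}$ are linearly independent. By (Gen), the $X_m$ also have disjoint supports, so (13) gives
$$\sqrt{Q(f)}\le(1+C\varepsilon)\Big(\sum_{i\le k}\alpha_i^2\kappa_i\Big)^{1/2}+\varepsilon\sum_{i\le k}|\alpha_i|\sqrt{\kappa_i}\le(1+C\varepsilon)\sqrt{\kappa_k}.$$
Min–max now gives the upper bound in (10). Setting $\lambda(m_k,h)=\lambda_k$ completes the proof of Theorem 2. ∎

## Appendix. Checks on the definitions

**The labelling.** Assume $n\ge2$, since otherwise there is nothing to check. Fix a minimum $m$. For $\sigma>V(m)$, let $E_\sigma$ be the component of $\{V<\sigma\}$ containing $m$. For another minimum $m'$, put
$$\tau=\tau(m')=\sup\{\sigma>V(m):\ m'\notin E_\sigma\}.$$
The set is nonempty because $m$ is a strict local minimum. It is bounded because $V$ is bounded on the segment $[m,m']$. A path in $E_\tau$ stays below some level smaller than $\tau$, so $m'\notin E_\tau$. Also $m'\notin\partial E_\tau$, because this boundary contains no minimum.

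We claim that $\partial E_\tau$ contains a separating saddle. Otherwise Lemma 4(ii) provides a continuous function equal to $1$ near $\overline{E_\tau}$ and to $0$ near $(\{V\le\tau\}\setminus\overline{E_\tau})\cup\{m'\}$. For $\sigma$ slightly larger than $\tau$, this function is locally constant on $\{V<\sigma\}$. Then $m'\notin E_\sigma$, a contradiction. In particular, $\tau$ is one of the levels $\sigma_i$.

At the level $\min_{m'\ne m}\tau(m')$, the component of $m$ contains no other minimum. So $m$ is labelled at that step at the latest.

If $m$ is labelled at step $i\ge2$, then $E_{\sigma_{i-1}}$ contains a previously labelled minimum $m'$, while $E_{\sigma_i}$ does not. Hence $\sigma_i\le\tau(m')<\sigma_{i-1}$. This forces $\tau(m')=\sigma_i$, and so $j(m)\ne\emptyset$.

**Balls and boxes.** In [D], a critical point $a$ is called separating if the intersection of $\{V<V(a)\}$ with every small Euclidean ball about $a$ has two components, lying in different components of $\{V<V(a)\}$. Under (H3) this agrees with our definition. Indeed, the curves $y(u)=(e^{-u/\nu_i}y_i)_i$, $u\ge0$, tend to $0$ and preserve the sign of $P_a$. For small $y\ne0$ they satisfy
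$$\frac d{du}|U_a(y(u))-a|^2=-2\sum_i\frac{y_i(u)^2}{\nu_i}+O(|y(u)|^3)<0.$$
They therefore join each point of that intersection, within the intersection, to an arbitrarily small coordinate box. So the description in Lemma 4(i) holds for small balls as well.

## References

[ABM] M. Assal, J.-F. Bony, L. Michel, *Metastable diffusions with degenerate drifts*, Ann. Inst. Fourier 75 (2025), 1–33.

[AJV] B. Avelin, V. Julin, L. Viitasaari, *Geometric characterization of the Eyring–Kramers formula*, arXiv:2206.13206.

[BD] M. Brooks, G. Di Gesù, *Eyring–Kramers asymptotics for infinite-dimensional stochastic gradient systems*, arXiv:2606.16083.

[BEGK] A. Bovier, M. Eckhoff, V. Gayrard, M. Klein, *Metastability in reversible diffusion processes I. Sharp asymptotics for capacities and exit times*, J. Eur. Math. Soc. 6 (2004), 399–424.

[BG] N. Berglund, B. Gentz, *The Eyring–Kramers law for potentials with nonquadratic saddles*, Markov Process. Related Fields 16 (2010), 549–598.

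[BGK] A. Bovier, V. Gayrard, M. Klein, *Metastability in reversible diffusion processes II. Precise asymptotics for small eigenvalues*, J. Eur. Math. Soc. 7 (2005), 69–99.

[BLM] J.-F. Bony, D. Le Peutrec, L. Michel, *Eyring–Kramers law for Fokker–Planck type differential operators*, J. Eur. Math. Soc. 27 (2025), 4347–4398.

[CFKS] H. Cycon, R. Froese, W. Kirsch, B. Simon, *Schrödinger Operators with Application to Quantum Mechanics and Global Geometry*, Springer, 1987.

[CM] D. Chafaï, F. Malrieu, *On fine properties of mixtures with respect to concentration of measure and Sobolev type inequalities*, Ann. Inst. Henri Poincaré Probab. Stat. 46 (2010), 72–96.

[D] L. Delande, *Sharp spectral gap for some degenerate Witten Laplacians*, arXiv preprint, first posted October 2024.

[HHS] F. Hérau, M. Hitrik, J. Sjöstrand, *Tunnel effect and symmetries for Kramers–Fokker–Planck type operators*, J. Inst. Math. Jussieu 10 (2011), 567–634.

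[HKN] B. Helffer, M. Klein, F. Nier, *Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach*, Mat. Contemp. 26 (2004), 41–85.

[LM] D. Le Peutrec, L. Michel, *Sharp spectral asymptotics for non-reversible metastable diffusion processes*, Probab. Math. Phys. 1 (2020); arXiv:1907.09166.

[MS] G. Menz, A. Schlichting, *Poincaré and logarithmic Sobolev inequalities by decomposition of the energy landscape*, Ann. Probab. 42 (2014), 1809–1884.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.

[WZ] Y. Wang, L. Zhu, *An Eyring–Kramers formula for singular wells*, arXiv:2611.14603.
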